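# A SHORT PROOF OF THE LIMIT THEOREMS FOR THE JUMP ACTIVITY ESTIMATOR

Claude

*Autonomous unpublished manuscript*

We give a short proof of the consistency, rate of convergence and stable central limit theorem for the estimator of the jump activity index introduced by Aït-Sahalia and Jacod (2009). In each sampling interval we stop the process at its first sizeable jump and apply second moment bounds. The argument needs weaker assumptions than the original one, and it allows a wider range of truncation rates.

*AMS subject classifications.* Primary 62F12, 62M05; secondary 60F05, 60G48.

*Key words and phrases.* Jump activity, Blumenthal–Getoor index, Itô semimartingale, high frequency, stable convergence.

## 1. Introduction

Suppose that the log-price $X$ of an asset is recorded every $\Delta_n$ units of time over a fixed period, and that $\Delta_n\to0$. Although such data cannot reveal the whole jump measure of $X$, they do show how fast the small jumps accumulate. If the number of jumps larger than $u$ grows like $u^{-\beta}$ as $u\to0$, the exponent $\beta$ is called the jump activity index. For a Lévy process it is the index of Blumenthal and Getoor (1961).

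Aït-Sahalia and Jacod (2009), cited below as AJ, showed how to estimate $\beta$ when $X$ also has a Brownian part. They count the increments that exceed a cutoff $u_n=\alpha\Delta_n^\varpi$, where $\varpi<1/2$, and compare the counts for two values of $\alpha$. Their main results, Theorems 1–3 of AJ, give a rate of convergence and two stable central limit theorems. The proofs rest on tail expansions for stable laws, an enlargement of the probability space on which the small jumps are completed to a truncated stable process, and a projection of bounded martingales onto the jump measure.

Closest to the present paper is Appendix B of Aït-Sahalia and Jacod (2012). There the number of large increments is compared directly with the number of large jumps, and the difference is shown to be negligible for suitably restricted cutoffs. We take this plan from that paper, along with the idea of placing assumptions only on the tail of the Lévy measure. Other work changes the estimator in order to improve its rate: see Jing, Kong, Liu and Mykland (2012), Bull (2016) and, for Lévy processes, Mies (2020).

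Our contribution is a brief proof of the comparison. An increment can be misclassified because the rest of the path pushes a jump $x$ across the cutoff. If $R$ is the displacement due to the rest of the path, this requires $||x|-u_n|\le|R|$, and

$$
1_{\{||x|-u_n|\le|R|\}}\le\frac{\Delta_n+R^2}{\Delta_n+(|x|-u_n)^2}.
$$

The numerator has mean $O(\Delta_n)$, and what remains is a Cauchy kernel to be integrated against the Lévy measure. As a result, we need no moment of $X$ beyond the second, no splitting of its jumps into separate processes, no auxiliary exponent to optimize and no distinction of cases according to $\beta$. To our knowledge this argument is new. The other two devices are classical. Lemma 1 iterates exit times, as in the usual proof that a Lévy process with bounded jumps has all moments [Protter (2005), Theorem I.34]. Lemma 3 combines the exponential martingale with the Hilbert space argument of Rényi (1958).

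Section 2 states the results and checks that they contain those of AJ. Section 3 gives the proofs, which use no result from the statistical papers cited above.

## 2. The model and main results

### 2.1. Assumptions

We work on a space $(\Omega,\mathcal F,(\mathcal F_s)_{s\ge0},\mathbb P)$ with a right-continuous filtration. The process $X$ is a real Itô semimartingale whose characteristics, for the truncation function $x1_{\{|x|\le1\}}$, are

$$
B_s=\int_0^s b_r\,dr,\qquad C_s=\int_0^s\sigma_r^2\,dr,\qquad \nu(ds,dx)=ds\,F_s(dx).\tag{1}
$$

Its jumps are $\Delta X_s=X_s-X_{s-}$ and its jump measure is $\mu$. We write $F_s(g)=\int g\,dF_s$ and $\overline F_s(x)=F_s([-x,x]^c)$.

**Assumption 1.** The drift $b$ and the volatility $\sigma$ are both locally bounded.

**Assumption 2.** For some constants $0<\kappa\le\beta<2$, some predictable process $A\ge0$ and some locally bounded process $L$, we have $A_s\le L_s$ and

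$$
|\overline F_s(x)-A_sx^{-\beta}|\le L_s\,x^{\kappa-\beta},\qquad 0<x\le1.\tag{2}
$$

We put $\bar A_t=\int_0^tA_s\,ds$.

**Remark 1.** AJ make Assumption 1, and in place of (2) they require $F_s=F'_s+F''_s$ with

$$
F'_s(dx)=\frac{1+|x|^\gamma f(s,x)}{|x|^{1+\beta}}\Big(a^+_s1_{\{0<x\le z_s^+\}}+a^-_s1_{\{-z_s^-\le x<0\}}\Big)dx,\qquad\int(|x|^{\beta'}\wedge1)F''_s(dx)\le L_s.
$$

Here $\gamma>0$, $0\le\beta'<\beta$, $|f|\le L$ and $1/L\le z^\pm\le1$, and the predictable processes $a^\pm\ge0$ satisfy $a^++a^-\le L$. They impose further conditions, which we do not need. Their hypothesis implies Assumption 2 with the same $\beta$, with their process $A=(a^++a^-)/\beta$, and with

$$
\kappa=\gamma\wedge(\beta-\beta')\wedge\frac{2\beta}3.\tag{3}
$$

Indeed, for $0<x\le1$,

$$
|\overline F_s(x)-A_sx^{-\beta}|\le L_s\int_{1/L_s}^\infty\frac{dy}{y^{1+\beta}}+L_s^2\int_x^1\frac{dy}{y^{1+\beta-\kappa}}+L_sx^{-\beta'}
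\le\Big(\frac{L_s^{1+\beta}}\beta+\frac{L_s^2}{\beta-\kappa}+L_s\Big)x^{\kappa-\beta}.
$$

### 2.2. The estimators

Throughout, we fix $t>0$, $0<\alpha<\alpha'$ and $0<\varpi<1/2$. Set $u_n=\alpha\Delta_n^\varpi$ and $u'_n=\alpha'\Delta_n^\varpi$. Let

$$
U_n=\sum_{i=1}^{[t/\Delta_n]}1_{\{|X_{i\Delta_n}-X_{(i-1)\Delta_n}|>u_n\}},\tag{4}
$$

and let $U'_n$ be the same count at the cutoff $u'_n$. The estimator of AJ is

$$
\hat\beta_n=\frac{\log(U_n/U'_n)}{\log(\alpha'/\alpha)}.\tag{5}
$$

Any statistic is given the value $0$ when its formula is undefined.

### 2.3. Properties of the estimators

Let $\mathcal N$ be a standard normal variable, defined on an extension of the space and independent of $\mathcal F$. Recall that $Y_n$ converges *stably in law* to $Y_\infty$ on a set $\Omega_0\in\mathcal F$ if $\mathbb E(Yf(Y_n))\to\mathbb E(Yf(Y_\infty))$ for every bounded continuous $f$ and every bounded $\mathcal F$-measurable $Y$ vanishing outside $\Omega_0$. In that case, if $Y'_n\to Y'$ in probability, the pair $(Y_n,Y'_n)$ converges stably to $(Y_\infty,Y')$ on $\Omega_0$ [Jacod and Protter (2012), Section 2.2.1].

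**Theorem 1.** *Suppose that Assumptions 1 and 2 hold, and let*

$$
\chi=(\varpi\kappa)\wedge\Big(\frac12-\varpi\Big)\wedge\frac{\varpi\beta}2.\tag{6}
$$

*On the set $\{\bar A_t>0\}$, the sequence $\Delta_n^{-\chi}(\hat\beta_n-\beta)$ is bounded in probability. In particular, $\hat\beta_n\to\beta$ in probability on that set.*

**Theorem 2.** *Suppose in addition that $\kappa>\beta/2$ and $\varpi<1/(2+\beta)$. Then, stably in law on $\{\bar A_t>0\}$,*

$$
\Delta_n^{-\varpi\beta/2}(\hat\beta_n-\beta)\longrightarrow\frac1{\log(\alpha'/\alpha)}\sqrt{\frac{\alpha'^\beta-\alpha^\beta}{\bar A_t}}\;\mathcal N.\tag{7}
$$

**Theorem 3.** *In the setting of Theorem 2 we also have, stably in law on $\{\bar A_t>0\}$,*

$$
\frac{\log(\alpha'/\alpha)}{\sqrt{1/U'_n-1/U_n}}\,(\hat\beta_n-\beta)\longrightarrow\mathcal N.\tag{8}
$$

**Remark 2.** These statements contain Theorems 1–3 of AJ. Under their hypotheses we may use (3), which gives the following comparison.

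| | AJ | Theorems 1–3 above |
|---|---|---|
| Rate exponent | any number below $\varpi\gamma\wedge\frac{\varpi(\beta-\beta')}{1+\beta'}\wedge\frac{1-2\varpi}2\wedge\frac{\varpi\beta}2\wedge\frac{1-\varpi\beta}3$ | $\varpi\gamma\wedge\varpi(\beta-\beta')\wedge\frac{1-2\varpi}2\wedge\frac{\varpi\beta}2$ |
| CLT: jumps | $\gamma>\frac\beta2$ and $\beta'<\frac\beta{2+\beta}$ | $\gamma>\frac\beta2$ and $\beta'<\frac\beta2$ |
| CLT: cutoff | $\varpi<\frac1{2+\beta}\wedge\frac2{5\beta}$ | $\varpi<\frac1{2+\beta}$ |

In particular, $\varpi=1/4$ is admissible for every $\beta$. AJ obtain this for a stable process plus Brownian motion with drift, and use $\varpi=1/5$ in general.

**Remark 3.** AJ propose a second estimator $\hat\beta'_n$. It is (5) with $\alpha'=2^\varpi\alpha$ and with $U'_n$ computed from increments of length $2\Delta_n$. Our proofs use $U'_n$ only through its comparison with the number of jumps larger than $u_n'=\alpha(2\Delta_n)^\varpi$, and Proposition 1 supplies this comparison at the mesh $2\Delta_n$ too. All three theorems therefore hold for $\hat\beta'_n$.

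## 3. Technical results and proofs

Until the last step of Section 3.3 we use a bounded version of the assumptions.

**Assumption 3.** Assumptions 1 and 2 hold, the measures $F_s$ are carried by $[-1,1]$, and for some constant $K$,

$$
|b_s|+|\sigma_s|+A_s\le K,\qquad|\overline F_s(x)-A_sx^{-\beta}|\le Kx^{\kappa-\beta}\quad\text{for all }x>0.\tag{9}
$$

From now on the value of $K$ may vary. It can depend on the bound in (9) and on $t,\beta,\kappa,\varpi,\alpha,\alpha'$, but not on $n$, $s$ or $\omega$. We take $n$ so large that $\sqrt{\Delta_n}\le u_n\le u'_n\le1$.

By (9), for $x>0$ and $0<p<q$,

$$
\overline F_s(x)\le Kx^{-\beta},\qquad F_s(\{x:p<|x|<q\})\le K\big(p^{-1-\beta}(q-p)+p^{\kappa-\beta}\big).\tag{10}
$$

We need three standard facts of stochastic calculus [see Jacod and Shiryaev (2003), Sections II.1 and II.2].

First, $X-X_0-B$ is a martingale whose predictable bracket has density $\sigma_s^2+\int x^2F_s(dx)$, and this density is bounded by (10). By optional stopping, if $S\le S'\le S+\Delta_n$ are bounded stopping times, then

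$$
\mathbb E\big((X_{S'}-X_S)^2\mid\mathcal F_S\big)\le K\Delta_n.\tag{11}
$$

Second, if $H\ge0$ is predictable and $g\ge0$ is a Borel function with $g(0)=0$, then

$$
\mathbb E\sum_sH_s\,g(\Delta X_s)=\mathbb E\int H_s\,F_s(g)\,ds.\tag{12}
$$

Third, let $H$ be bounded and predictable, and let $f$ be a bounded Borel function vanishing near $0$. Both may be complex. The integrals $I(H,f)=\int_0^t\!\int H_sf(x)\,(\mu-\nu)(ds,dx)$ satisfy

$$
\mathbb E\Big(I(H,f)\,\overline{I(H',f')}\Big)=\mathbb E\int_0^tH_s\overline{H'_s}\,F_s\big(f\overline{f'}\big)\,ds.\tag{13}
$$

### 3.1. Estimates for large increments

Let $V(u)_s=\sum_{r\le s}1_{\{|\Delta X_r|>u\}}$ be the number of jumps larger than $u$ up to time $s$.

In this subsection we abbreviate $h=\Delta_n$ and $u=u_n$. We fix an integer $m\ge2/(1-2\varpi)$ and put $v=u/(2m)$. Consider one sampling interval $(s_0,s_1]$, with $s_1=s_0+h$, and set

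$$
D=X_{s_1}-X_{s_0},\qquad\tau=\inf\{s>s_0:|\Delta X_s|>v\}.
$$

Two events have to be controlled:

$$
G_1=\{\tau>s_1,\ |D|>u\},\qquad G_2=\big\{\tau\le s_1,\ \big||\Delta X_\tau|-u\big|\le|D-\Delta X_\tau|\big\}.
$$

On $G_1$ the increment is large although it contains no sizeable jump. On $G_2$ the rest of the increment is big enough to carry the first sizeable jump to the cutoff.

**Lemma 1.** *We have $\mathbb P(G_1)\le Kh^2$.*

*Proof.* Let $S_0=s_0$ and $S_{j+1}=\inf\{s>S_j:|X_s-X_{S_j}|>v\}$, with $\inf\varnothing=\infty$. Put $D_j=X_{S_{j+1}\wedge s_1}-X_{S_j\wedge s_1}$. By right-continuity, $|D_j|\ge v$ on $\{S_{j+1}\le s_1\}$. Hence (11) gives

$$
v^2\,\mathbb P(S_{j+1}\le s_1)\le\mathbb E\big(1_{\{S_j\le s_1\}}D_j^2\big)\le Kh\,\mathbb P(S_j\le s_1).
$$

It follows that $\mathbb P(S_m\le s_1)\le(Kh/v^2)^m\le Kh^{m(1-2\varpi)}\le Kh^2$.

On $\{\tau>s_1\}$ every $|D_j|$ is at most $2v$, being a displacement of size at most $v$ followed by a jump of size at most $v$. If moreover $S_m>s_1$, then $|D|=|D_0+\dots+D_{m-1}|\le2mv=u$. Therefore $G_1\subset\{S_m\le s_1\}$. $\square$

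**Lemma 2.** *We have $\mathbb P(G_2)\le Kh\,(\sqrt h\,u^{-1-\beta}+u^{\kappa-\beta})$.*

*Proof.* Define

$$
\phi(y)=\frac h{h+(y-u)^2}\,1_{\{y>v\}}.
$$

For $0<z<1$, the set $J_z=\{y:\phi(y)>z\}$ is a bounded open interval contained in $(v,\infty)$. Its length $|J_z|$ satisfies $\int_0^1|J_z|\,dz=\int\phi(y)\,dy\le\pi\sqrt h$. Since $v$ is a fixed multiple of $u$, (10) yields

$$
\int\phi(|x|)F_s(dx)=\int_0^1F_s(\{x:|x|\in J_z\})\,dz\le K\big(\sqrt h\,u^{-1-\beta}+u^{\kappa-\beta}\big).\tag{14}
$$

On $\{\tau\le s_1\}$ we have $|\Delta X_\tau|>v$ and $D-\Delta X_\tau=(X_{\tau-}-X_{s_0})+(X_{s_1}-X_\tau)$. The definition of $G_2$ thus implies

$$
h\,1_{G_2}\le1_{\{\tau\le s_1\}}\,\phi(|\Delta X_\tau|)\,\big(h+2(X_{\tau-}-X_{s_0})^2+2(X_{s_1}-X_\tau)^2\big).
$$

Take expectations, conditioning first on $\mathcal F_{\tau\wedge s_1}$. By (11), the last square may be replaced by $Kh$. Next, bound the term at time $\tau$ by the sum over all jump times in $(s_0,s_1]$. The process $H_s=h+(X_{s-}-X_{s_0})^2$ is predictable on that interval, so (12) gives

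$$
h\,\mathbb P(G_2)\le K\,\mathbb E\sum_{s_0<s\le s_1}H_s\,\phi(|\Delta X_s|)=K\,\mathbb E\int_{s_0}^{s_1}H_s\int\phi(|x|)F_s(dx)\,ds.
$$

Finally, $\mathbb E\int_{s_0}^{s_1}H_s\,ds\le Kh^2$ by (11), and the claim follows from (14). $\square$

**Proposition 1.** *Under Assumption 3,*

$$
u_n^\beta\,\mathbb E\big|U_n-V(u_n)_t\big|\le K\Big(\frac{\sqrt{\Delta_n}}{u_n}+u_n^\kappa\Big).\tag{15}
$$

*Proof.* On each sampling interval we have the pathwise bound

$$
\Big|1_{\{|D|>u\}}-\big(V(u)_{s_1}-V(u)_{s_0}\big)\Big|\le1_{G_1}+1_{G_2}+\big(V(u)_{s_1}-V(u)_{\tau\wedge s_1}\big).\tag{16}
$$

If $\tau>s_1$, the left side equals $1_{G_1}$. If $\tau\le s_1$, then $V(u)_\tau-V(u)_{s_0}=1_{\{|\Delta X_\tau|>u\}}$. This indicator can differ from $1_{\{|D|>u\}}$ only when $u$ lies between $|\Delta X_\tau|$ and $|D|$, and then $G_2$ occurs. This proves (16).

By (10) and (12), we have $\mathbb P(\tau\le s_1)\le\mathbb E(V(v)_{s_1}-V(v)_{s_0})\le Khu^{-\beta}$. The last term of (16) therefore has expectation

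$$
\mathbb E\int_{\tau\wedge s_1}^{s_1}\overline F_s(u)\,ds\le Khu^{-\beta}\,\mathbb P(\tau\le s_1)\le Kh^2u^{-2\beta}.
$$

Now sum (16) over the $[t/h]$ intervals and use Lemmas 1 and 2. The incomplete interval at the end adds at most $Khu^{-\beta}$ to the expectation. We obtain

$$
u^\beta\,\mathbb E|U_n-V(u)_t|\le K\big(hu^\beta+\sqrt h/u+u^\kappa+hu^{-\beta}+h\big).
$$

Because $\sqrt h\le u\le1$ and $\beta<2$, we have $hu^\beta\le h\le hu^{-\beta}\le h/u^2\le\sqrt h/u$, which gives (15). $\square$

### 3.2. An auxiliary limit theorem

The next result is of a familiar type. We include a direct proof, still under Assumption 3.

**Lemma 3.** *Let $g_n$ be bounded real Borel functions, each vanishing near $0$. Suppose that $\varepsilon_n=\sup|g_n|\to0$, that $F_s(g_n^2)\le K$, and that $\int_0^tF_s(g_n^2)\,ds\to Q$ in probability. Then*

$$
M_n=\sum_{s\le t}g_n(\Delta X_s)-\int_0^tF_s(g_n)\,ds
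$$

*converges stably in law to $\sqrt Q\,\mathcal N$.*

*Proof.* Fix $\theta\in\mathbb R$ and let $f_n=e^{\mathrm i\theta g_n}-1$. For $s\le t$, put

$$
\mathcal E^n_s=\exp\Big(\mathrm i\theta\sum_{r\le s}g_n(\Delta X_r)-\int_0^sF_r(f_n)\,dr\Big).
$$

Since $1-\cos y\le y^2/2$, we have $|\mathcal E^n_s|\le e^{Kt\theta^2}$. The process $\mathcal E^n$ has finitely many jumps, and at each of them it is multiplied by $1+f_n(\Delta X_s)$. Between them, $d\mathcal E^n_s=-\mathcal E^n_sF_s(f_n)\,ds$. Hence

$$
\xi_n:=\mathcal E^n_t-1=I(\mathcal E^n_-,f_n).
$$

For fixed $k$, the process $F_s(|f_k|)$ is bounded by (10), while $|f_n|\le|\theta|\varepsilon_n$. So (13) shows that $\mathbb E(\xi_n\overline{\xi_k})\to0$ as $n\to\infty$. As the $\xi_n$ are uniformly bounded, it follows that $\mathbb E(\xi_n\overline Y)\to0$ for every $Y$ in the closed linear span of the $\xi_k$ in $L^2(\mathbb P)$. The same holds trivially when $Y$ is orthogonal to that span. Thus

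$$
\mathbb E(Y\mathcal E^n_t)\to\mathbb E(Y)\qquad\text{for all }Y\in L^2(\mathbb P).\tag{17}
$$

The Taylor bound $|f_n-\mathrm i\theta g_n+\theta^2g_n^2/2|\le|\theta|^3\varepsilon_ng_n^2$ gives $\mathcal E^n_t=\exp(\mathrm i\theta M_n+\theta^2Q/2+o_P(1))$. The bounded sequence $e^{\mathrm i\theta M_n}-e^{-\theta^2Q/2}\mathcal E^n_t$ therefore tends to $0$ in probability. Applying (17) to $Ye^{-\theta^2Q/2}$, we get

$$
\mathbb E\big(Ye^{\mathrm i\theta M_n}\big)\to\mathbb E\big(Ye^{-\theta^2Q/2}\big)
$$

for every bounded $Y$. Lévy's continuity theorem, used under the finite measures $Y\cdot\mathbb P$ with $Y\ge0$, completes the proof. $\square$

### 3.3. Limit theorems for the counts

Set $Z_n=u_n^\beta U_n-\bar A_t$ and $Z'_n=u_n'^\beta U'_n-\bar A_t$.

**Proposition 2.** *Suppose only that Assumptions 1 and 2 hold.*

(a) *The sequences $\Delta_n^{-\chi}Z_n$ and $\Delta_n^{-\chi}Z'_n$ are bounded in probability.*

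(b) *If $\kappa>\beta/2$ and $\varpi<1/(2+\beta)$, then $\Delta_n^{-\varpi\beta/2}(Z_n-Z'_n)$ converges stably in law to $\sqrt{(\alpha'^\beta-\alpha^\beta)\bar A_t}\;\mathcal N$.*

*Proof.* (1) Suppose first that Assumption 3 holds. Let

$$
W_n=u_n^\beta\Big(V(u_n)_t-\int_0^t\overline F_s(u_n)\,ds\Big),
$$

and define $W'_n$ in the same way from $u'_n$. With $\rho=(\varpi\kappa)\wedge(1/2-\varpi)$, (9) and (15) give

$$
\mathbb E|Z_n-W_n|+\mathbb E|Z'_n-W'_n|\le K\Delta_n^\rho.\tag{18}
$$

By (10) and (13), $\mathbb E(W_n^2)+\mathbb E(W_n'^2)\le K\Delta_n^{\varpi\beta}$. This proves (a).

(2) The conditions in (b) say exactly that $\rho>\varpi\beta/2$. In view of (18), it is enough to study $\Delta_n^{-\varpi\beta/2}(W_n-W'_n)$. This is the variable $M_n$ of Lemma 3 for

$$
g_n(x)=\Delta_n^{\varpi\beta/2}\big(\alpha^\beta1_{\{|x|>u_n\}}-\alpha'^\beta1_{\{|x|>u'_n\}}\big).
$$

Clearly $\sup|g_n|\to0$. By (9),

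$$
F_s(g_n^2)=\alpha^\beta\,u_n^\beta\overline F_s(u_n)+(\alpha'^\beta-2\alpha^\beta)\,u_n'^\beta\overline F_s(u'_n)\longrightarrow(\alpha'^\beta-\alpha^\beta)A_s,
$$

uniformly in $(\omega,s)$. Lemma 3 now yields (b).

(3) It remains to remove Assumption 3. Choose stopping times $T_k\uparrow\infty$ such that $|b|$, $|\sigma|$ and $L$ are at most $k$ on $(0,T_k]$, and let

$$
X^{(k)}_s=X_{s\wedge T_k}-\sum_{r\le s\wedge T_k}\Delta X_r1_{\{|\Delta X_r|>1\}}.
$$

The coefficients of $X^{(k)}$ are obtained by restricting $F_s$ to $[-1,1]$ and setting $b,\sigma,F,A$ to zero outside $(0,T_k]$. On $(0,T_k]$ this changes $\overline F_s(x)$ by $\overline F_s(1)\le2k$ when $x\le1$. When $x>1$, the new tail is zero and $A_sx^{-\beta}\le kx^{\kappa-\beta}$. So $X^{(k)}$ satisfies Assumption 3.

On $\{T_k\ge t\}$, the processes $X$ and $X^{(k)}$ have the same $\bar A_t$, and their increments differ on at most $V(1)_t<\infty$ sampling intervals. On that set, passing from one process to the other changes $Z_n$ and $Z'_n$ by at most $u_n'^\beta V(1)_t=o(\Delta_n^{\varpi\beta/2})$. Since $\chi\le\varpi\beta/2$ and $\mathbb P(T_k\ge t)\to1$, both (a) and (b) carry over to $X$. $\square$

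### 3.4. Proofs of the main theorems

We argue on the set $\{\bar A_t>0\}$. By Proposition 2(a), $Z_n$ and $Z'_n$ tend to $0$ in probability. Hence $U_n>U'_n>0$ outside an event whose probability tends to $0$, and

$$
\hat\beta_n-\beta=\frac1{\log(\alpha'/\alpha)}\log\frac{\bar A_t+Z_n}{\bar A_t+Z'_n}=\frac{Z_n-Z'_n}{\bar A_t\log(\alpha'/\alpha)}\,(1+o_P(1)).
$$

Theorem 1 now follows from Proposition 2(a), and Theorem 2 from Proposition 2(b). Finally,

$$
\Delta_n^{-\varpi\beta}\Big(\frac1{U'_n}-\frac1{U_n}\Big)=\frac{\alpha'^\beta}{\bar A_t+Z'_n}-\frac{\alpha^\beta}{\bar A_t+Z_n}\xrightarrow{\ \mathbb P\ }\frac{\alpha'^\beta-\alpha^\beta}{\bar A_t}.
$$

Together with the stable convergence (7), this proves Theorem 3. $\square$
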